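\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CB}{\operatorname{Cap}}
\newcommand{\CR}{\operatorname{cap}}

\begin{document}

\title[Singular solutions of the fast diffusion equation]{Existence, uniqueness and life span of singular solutions of the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 3$, $0<m\le\frac{n-2}{n}$, let $\Omega$ be a smooth bounded domain or $\R^n$, and let $E\subset\Omega$ be a compact set of zero Bessel capacity $C_{2,1/(1-m)}$, for example a finite set. We prove that the Neumann and Cauchy problems for $u_t=\Delta u^m$ in $(\Omega\setminus E)\times(0,\infty)$ have a unique limit solution, with no condition on the initial value $u_0$ or on the solution near $E$. The time during which the solution stays unbounded near a point is comparable to the $(1-m)$-th power of a capacitary density of $u_0$ at that point. This gives necessary and sufficient conditions for the existence of a locally bounded solution and for a singularity to persist for all time. For $m<\frac{n-2}{n}$ we also characterize the initial values on $\R^n$ whose solutions vanish in finite time, and we show that the critical Morrey condition is not sufficient.
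\end{abstract}

\maketitle

\section{Introduction}

Solutions of the equation
\begin{equation}\label{fde}
u_t=\Delta u^m
\end{equation}
that are infinite at some points have been investigated by E.~Chasseigne, J.L.~V\'azquez and M.~Winkler \cite{CV}, \cite{VW}, K.M.~Hui and S.~Kim \cite{HK1}, \cite{HK2}, \cite{Hu}, S.Y.~Hsu \cite{Hs}, J.~Takahashi and H.~Yamamoto \cite{TY}, and others. For $0<m<1$, \eqref{fde} is the fast diffusion equation. It occurs in plasma physics, and for $m=\frac{n-2}{n+2}$ it describes the conformally flat Yamabe flow. The general theory can be found in the books \cite{DK} and \cite{V}.

The exponent $\frac{n-2}{n}$ separates two regimes. Above it every locally integrable initial value produces a locally bounded solution \cite{HP}. For $0<m\le\frac{n-2}{n}$ this is false, and one usually assumes that $u_0\in L^p_{loc}$ with $p>\frac{n(1-m)}{2}$ \cite{BV}. Under an $L^p$ assumption of this kind Hui and Kim \cite{HK1} solved the Neumann problem in a domain with holes. By shrinking the holes they obtained solutions of the Neumann and Cauchy problems that blow up at given points $a_1,\dots,a_{i_0}$ for all time, provided
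\[
u_0(x)\approx|x-a_i|^{-q}\quad\mbox{near }a_i,\qquad q\ge\max\Big(\frac{n}{2m},\frac{n-2}{m}\Big).
\]
For the Dirichlet and Cauchy problems with $m<\frac{n-2}{n}$ they later showed \cite{HK2}, extending \cite{VW}, that a lower bound with $q>\frac{2}{1-m}$ is enough. Uniqueness results for initial values lying between two such powers were proved in \cite{Hu} and \cite{Hs}; see also \cite{TY}.

The power $\frac{2}{1-m}$ is critical. When $m<\frac{n-2}{n}$ there is an explicit solution $(c(T-t)_+|x|^{-2})^{1/(1-m)}$, whose singularity lasts for a finite time. V\'azquez \cite[Chapter 5]{V} proved that initial values in the Marcinkiewicz space $L^{n(1-m)/2,\infty}(\R^n)$ give solutions that vanish in finite time, and he studied the delayed regularization of singularities of this strength. Recent results in this scale of spaces are in \cite{BPQ}. In the opposite direction, the Morrey condition
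\begin{equation}\label{morrey}
\sup_{x\in\R^n,\,r>0}r^{\frac{2}{1-m}-n}\int_{B_r(x)}u_0\,dy<\infty
\end{equation}
is necessary for extinction \cite{HP}, \cite{V}. For local boundedness, for persistence of a singularity and for extinction, these results leave a gap between the necessary and the sufficient conditions. In this paper we close the three gaps.

Throughout, $n\ge3$, $0<m\le\frac{n-2}{n}$ and
\[
s=\frac1{1-m}.
\]
Thus $1<s\le\frac n2$, and the exponent conjugate to $s$ is $\frac1m$. Let $I(x)=c_n|x|^{2-n}$ and $G(x)$ be the decaying fundamental solutions of $-\Delta$ and $1-\Delta$ in $\R^n$. The Bessel capacity $C_{2,s}$ of a set $K\subset\R^n$ is
\[
\CB(K)=\inf\Big\{\int_{\R^n}g^s\,dx:\ g\ge0,\ G*g\ge1\mbox{ on }K\Big\},
\]
and the Riesz capacity $\CR(K)$ is defined with $I$ in place of $G$. For a measurable function $\mu\ge0$ let
\[
[\mu]=\sup_K\frac{\int_K\mu\,dx}{\CB(K)},\qquad [\mu]_*=\sup_K\frac{\int_K\mu\,dx}{\CR(K)},
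\]
where $K$ runs over the compact sets of positive Lebesgue measure. We use $[\mu]_*$ only when $m<\frac{n-2}{n}$.

Let $\Omega$ be a smooth bounded domain or $\R^n$. In the second case all boundary terms are to be omitted. Let $E\subset\Omega$ be compact with $\CB(E)=0$. The empty set and all finite sets are allowed, and so are compact sets of finite $(n-2s)$-dimensional Hausdorff measure. We consider the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
u_t&=\Delta u^m&&\mbox{in }(\Omega\setminus E)\times(0,\infty)\\
\partial u^m/\partial\nu&=f&&\mbox{on }\partial\Omega\times(0,\infty)\\
u(x,0)&=u_0(x)&&\mbox{in }\Omega\setminus E
\end{aligned}\right.
\end{equation}
where $\nu$ is the outward unit normal and we always assume that
\[
0\le u_0\in L^1_{loc}(\Ob\setminus E),\qquad 0\le f\in L^\infty_{loc}(\partial\Omega\times[0,\infty)).
\]
We extend $u_0$ by zero and define its capacitary density at $a\in\Ob$ by
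\[
\Lambda(a)=\lim_{r\to0}\,[u_0\chi_{B_r(a)}]\in[0,\infty].
\]
A limit solution is a weak solution that can be approximated by smooth positive solutions. The precise definitions are given at the end of this section. Our main results are the following four theorems.

\begin{thm}\label{thm1}
Problem \eqref{P} has exactly one limit solution $u$. If $v$ is a locally bounded subsolution (supersolution) of \eqref{P}, then $v\le u$ ($v\ge u$). In particular every locally bounded solution of \eqref{P} is equal to $u$. If $\Omega$ is bounded, then
\begin{equation}\label{mass}
\int_\Omega u(x,t)\,dx=\int_\Omega u_0\,dx+\int_0^t\!\!\int_{\partial\Omega}f\,d\sigma d\tau\qquad\forall t>0,
\end{equation}
where both sides may be infinite.
\end{thm}

\begin{thm}\label{thm2}
Let $u$ be the limit solution of \eqref{P}. For $a\in\Ob$ let
\[
T(a)=\inf\{t>0:\ u(\cdot,t)\in L^\infty(\Omega\cap B_r(a))\mbox{ for some }r>0\},\qquad\inf\emptyset=\infty.
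\]
There is a constant $C$ depending only on $n$ and $m$ such that
\begin{equation}\label{life}
\Lambda(a)^{1-m}\le T(a)\le C\Lambda(a)^{1-m}\qquad\forall a\in\Omega,
\end{equation}
and a constant $C'$ depending only on $n$, $m$ and $\Omega$ such that
\begin{equation}\label{life2}
\Lambda(a)^{1-m}/C'\le T(a)\le C'\Lambda(a)^{1-m}\qquad\forall a\in\partial\Omega.
\end{equation}
If $t>T(a)$, then $u$ is bounded in a neighbourhood of $(a,t)$. If in addition $a\in\Omega$ and $u(\cdot,t)\not\equiv0$, then $u$ is a smooth positive solution of \eqref{fde} in a neighbourhood of $(a,t)$, even when $a\in E$.
\end{thm}

\begin{thm}\label{thm3}
Problem \eqref{P} has a locally bounded solution if and only if $\Lambda=0$ on $\Ob\setminus E$. This solution $u$ is unique, and for $a\in E$ the following holds.
\begin{enumerate}
\item[(i)] $u(\cdot,t)$ is unbounded in every neighbourhood of $a$ for all $t>0$ if and only if $\Lambda(a)=\infty$. In that case $u$ is positive and smooth in $(\Omega\setminus E)\times(0,\infty)$.
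\item[(ii)] If $\lambda_1\le|x-a|^qu_0(x)\le\lambda_2$ near $a$ for some $q>\frac2{1-m}$ and $\lambda_2\ge\lambda_1>0$, then $\Lambda(a)=\infty$ and
\[
\lambda_1-o(1)\le|x-a|^qu(x,t)\le\lambda_2+o(1)\quad\mbox{as }x\to a,
\]
uniformly on bounded time intervals.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm4}
Let $\Omega=\R^n$, $m<\frac{n-2}{n}$, and let $u$ be the limit solution of \eqref{P}. Then $u$ vanishes identically after a finite time if and only if $[u_0]_*<\infty$. In that case the extinction time $T_*$ satisfies
\begin{equation}\label{ext}
[u(\cdot,t)]_*^{1-m}\le T_*-t\le C[u(\cdot,t)]_*^{1-m}\qquad\forall\,0\le t\le T_*,
\end{equation}
where $C$ depends only on $n$ and $m$.
\end{thm}

With $E=\emptyset$, Theorem \ref{thm3} replaces the $L^p$ hypothesis in the existence statement of \cite[Theorem 1.1]{HK1} by a necessary and sufficient one. With $E=\{a_1,\dots,a_{i_0}\}$ it does the same for Theorems 1.2 and 1.3 of \cite{HK1}, and it adds uniqueness with no growth condition at the singular points or at infinity. In section five we check that the hypotheses of \cite{HK1} and \cite{HK2} imply ours, and that $\Lambda$ can vanish identically for initial values that belong to no $L^p_{loc}$ with $p>1$. We also show that capacities cannot be replaced by averages over balls: there is a compactly supported $u_0$ satisfying \eqref{morrey} whose solution is unbounded for all time. The Dirichlet problem is not treated here.

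Several of our tools come from earlier work. The capacity $C_{2,s}$ was brought into the study of \eqref{fde} by M.~Pierre \cite{P}, who used it to describe the measures that are admissible as initial values. Our uniqueness proof combines the method of M.A.~Herrero and M.~Pierre \cite{HP} with the cut-off functions of P.~Baras and M.~Pierre \cite{BP}. The condition $[\mu]_*<\infty$ is known to govern the solvability of $-\Delta V=V^{1/m}+\ve\mu$ for small $\ve>0$; see \cite{AP}, \cite{MV}, \cite{KV}. The main new step is to turn a supersolution of this elliptic equation into a lower barrier for $w=\int_0^tu^m\,d\tau$. The barrier shows that, after a time of order $\Lambda(a)^{1-m}$, $w$ differs from the local potential of $u_0$ by a bounded function near $a$. Since $\Delta w=u-u_0$, the local potential of $u$ is bounded from then on, and this forces $u$ to be bounded.

The paper is organized in the following way. Section two contains the a priori estimates. Theorem \ref{thm1} is proved in section three, and Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} in section four. Section five is devoted to examples.

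We end the introduction with the definitions. A \emph{solution} (\emph{subsolution}, \emph{supersolution}) of \eqref{P} is a function $0\le u\in C([0,\infty);L^1_{loc}(\Ob\setminus E))$ such that $u(\cdot,0)=u_0$ and
\begin{equation}\label{weak}
\int_\Omega u\eta\,dx\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega(u\eta_t+u^m\Delta\eta)\,dxdt+\int_{t_1}^{t_2}\!\!\int_{\partial\Omega}f\eta\,d\sigma dt
\end{equation}
(with $\le$, respectively $\ge$, in both relations) for all $0<t_1<t_2$ and all smooth $\eta\ge0$ with compact support in $(\Ob\setminus E)\times[t_1,t_2]$ and $\partial\eta/\partial\nu=0$. We call $f$ the \emph{flux}. Unlike in \cite{HK1}, the initial value of a singular solution is taken in $L^1_{loc}$ up to $\partial\Omega$. We say that $u$ is \emph{locally bounded} if $u\in L^\infty_{loc}((\Ob\setminus E)\times(0,\infty))$.

A \emph{regular solution} is a solution $v\in C^\infty(\Ob\times[0,\infty))$ of \eqref{fde} that lies between two positive constants on each $\Ob\times[0,T]$. A solution of \eqref{P} is a \emph{limit solution} if there are regular solutions that converge to it in $C([0,T];L^1_{loc}(\Ob\setminus E))$ and whose fluxes converge to $f$ in $L^1(\partial\Omega\times(0,T))$, for every $T>0$. A time translate of a limit solution is again a limit solution.

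A \emph{cut-off function} is a smooth compactly supported $\xi:\Ob\to[0,1]$ with $\partial\xi/\partial\nu=0$. For $a\in\Ob$ and $r>0$ there is a cut-off function supported in $B_r(a)$ and equal to $1$ near $a$; at a boundary point one takes a product in normal coordinates. When $a$ is fixed we write $D_r=\Omega\cap B_r(a)$. We also write $u(t)=u(\cdot,t)$ and $N=n+1$.

\section{A priori estimates}

In this section we estimate $\int_0^tu^m\,d\tau$ from both sides, and we bound a solution in terms of its potential. We first collect some facts on capacities. For $0<r\le\frac12$ let
\[
\kappa(r)=r^{n-2s}\quad\mbox{if }m<\tfrac{n-2}{n},\qquad\kappa(r)=\big(\log\tfrac1r\big)^{1-s}\quad\mbox{if }m=\tfrac{n-2}{n}.
\]

\begin{lemma}[cf. \cite{AH}, \cite{BP}]\label{cap-lem}
Let $K\subset\R^n$ be compact.
\begin{enumerate}
\item[(i)] For $\mu\ge0$, $\int_K\mu\,dx\le\CB(K)^{1-m}\|G*\mu\|_{L^{1/m}}$. The same holds with $\CR$ and $I$.
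\item[(ii)] For $0<r\le\frac12$, $\CB(B_r(x))\le C\kappa(r)$, and $\CB(K)\ge\kappa(r)/C$ if $|K|=|B_r|$. In particular $|E|=0$.
\item[(iii)] If $m<\frac{n-2}{n}$, then $\CR(B_r(x))=Cr^{n-2s}$ for all $r>0$, and $\mathcal H^{n-2s}(K)<\infty$ implies $\CB(K)=0$.
\item[(iv)] There are $\phi_j\in C_0^\infty(\Omega)$ such that $0\le\phi_j\le1$, $\phi_j=1$ near $E$, $\phi_j\to0$ a.e., and $\|\phi_j\|_{W^{2,s}}+\|\nabla\phi_j\|_{L^{2s}}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G*g\ge1$ on $K$, then $\int_K\mu\le\int g\,G*\mu$, and (i) follows from H\"older's inequality. The capacities of balls and the statement on Hausdorff measure are in \cite[Section 5.1]{AH}. If $|K|=|B_r|$, Young's inequality gives
\[
\|G*\chi_K\|_{L^{1/m}}\le\|G\|_{L^1(B_r)}|K|^m+\|G\|_{L^{1/m}(\R^n\setminus B_r)}|K|\le C\kappa(r)^{m-1}|K|.
\]
The lower bound in (ii) now follows from (i). Functions $\phi_j$ as in (iv) that tend to $0$ in $W^{2,s}$ are constructed in \cite{BP} and \cite[Section 3.3]{AH}. Their gradients are controlled by the Gagliardo--Nirenberg inequality $\|\nabla\phi\|_{L^{2s}}^2\le C\|\phi\|_{L^\infty}\|D^2\phi\|_{L^s}$.
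\end{proof}

The next inequality is due in substance to V.G.~Maz'ya and I.E.~Verbitsky. We include a proof along known lines because we need a local form and the dependence of the constant on $\mu$.

\begin{lemma}[cf. \cite{MV}, \cite{KV}]\label{MV-lem}
Let $\mu\ge0$ be bounded with compact support. Suppose that either
\begin{enumerate}
\item[(a)] $D$ is a ball of radius $1$, $\mu=0$ outside $D$ and $[\mu]\le A$, or
\item[(b)] $D=\R^n$, $m<\frac{n-2}{n}$ and $[\mu]_*\le A$.
\end{enumerate}
Then $I*\big(\chi_D(I*\mu)^{1/m}\big)\le CA^{\frac{1-m}{m}}\,I*\mu$ in $\R^n$, where $C=C(n,m)$.
\end{lemma}

\begin{proof}
Put $p=1/m$. Let $g\ge0$ vanish outside $D$ with $\|g\|_{L^s}=1$. In case (a) we have $I*g\le CG*g$ on $D$. Hence in both cases the integral of $\mu$ over $\{I*g>\lambda\}$ is at most $CA\lambda^{-s}$. Writing $\mu(B)=\int_B\mu$, we get for every ball $B$
\[
\int g\;I*(\mu\chi_B)=\int_B\mu\,I*g\le\int_0^\infty\min\big(\mu(B),CA\lambda^{-s}\big)\,d\lambda=CA^{1-m}\mu(B)^m.
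\]
By duality,
\begin{equation}\label{testing}
\int_D\big(I*(\mu\chi_B)\big)^p\,dx\le CA^{p-1}\mu(B).
\end{equation}
Fix $x$ and let $h(r)=\int_r^\infty\mu(B_\rho(x))\rho^{1-n}\,d\rho$, so that $I*\mu(x)=(n-2)c_nh(0)$. By Lemma \ref{cap-lem}, $\mu(B_\rho(x))\le CA\rho^{n-2s}$ for all $\rho>0$. (In case (a), for $\rho\ge\frac12$, use $\mu(D)\le CA$ and $n\ge2s$.) Hence $h(r)\le CAr^{2-2s}$. Since $(s-1)(p-1)=1$, this says that
\begin{equation}\label{h-bd}
r^2h(r)^{p-1}\le CA^{p-1}.
\end{equation}
The potential of the part of $\mu$ outside $B_{2r}(x)$ is at most $Ch(r)$ on $B_r(x)$. So by \eqref{testing} the function $\tilde\mu=\chi_D(I*\mu)^p$ satisfies
\[
\tilde\mu(B_r(x))\le CA^{p-1}\mu(B_{2r}(x))+Cr^nh(r)^p.
\]
We multiply by $r^{1-n}$ and integrate to get $I*\tilde\mu(x)\le CA^{p-1}h(0)+C\int_0^\infty rh^p\,dr$. Finally, by \eqref{h-bd},
\[
\int_0^Rrh^p\,dr=\frac{R^2}{2}h(R)^p+\frac p2\int_0^Rr^2h^{p-1}|h'|\,dr\le CA^{p-1}h(0)\qquad\forall R>0.\qedhere
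\]
\end{proof}

\begin{lemma}[cf. Lemma 3.1 of \cite{HP}]\label{HP-lem}
Let $\xi$ be a cut-off function and $H(\xi)=N^2\big\||\Delta\xi|+|\nabla\xi|^2\big\|_{L^s(\Omega)}$.
\begin{enumerate}
\item[(i)] For $g\ge0$, $\int_\Omega g^m|\Delta\xi^N|\,dx\le H(\xi)\big(\int_\Omega g\xi^N\,dx\big)^m$.
\item[(ii)] If $\xi=0$ near $E$ and $u$ solves \eqref{P}, then $y(t)=\int_\Omega u(t)\xi^Ndx$ is bounded and Lipschitz on $[0,T]$. The bounds depend only on $n,m,T,\xi,f$ and an upper bound for $y(0)$.
\item[(iii)] A monotone sequence of solutions with the same flux, whose initial values converge in $L^1_{loc}(\Ob\setminus E)$, converges to a solution in $C([0,T];L^1_{loc}(\Ob\setminus E))$ for every $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N\ge2s$, we have $\xi^{N-2}\le\xi^{Nm}$, and (i) is H\"older's inequality. By \eqref{weak} and (i), $|y'|\le H(\xi)y^m+\int_{\partial\Omega}f\,d\sigma$, which gives (ii). In (iii) the corresponding functions $y_j$ form a monotone, bounded and equi-Lipschitz sequence, so they converge uniformly on $[0,T]$. It remains to note that $\int|u_i-u_j|\xi^Ndx=|y_i-y_j|$.
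\end{proof}

We now attach to each $a\in\Ob$ a kernel $\Gamma$ and a radius $0<r_a\le\frac14$. If $a\in\Omega$, we let $\Gamma(x,y)=I(x-y)$ and require $B_{4r_a}(a)\subset\Omega$. For boundary points we fix once and for all a function $0\le b\in C_0^\infty(\Omega)$, $b\not\equiv0$. If $a\in\partial\Omega$, we let $\Gamma$ be the Green function of $-\Delta+b$ with the Neumann condition and require $b=0$ in $B_{4r_a}(a)$. In both cases $\Gamma$ is symmetric, it is smooth off the diagonal of $\Ob\times\Ob$, and
\begin{equation}\label{green}
\gamma^{-1}I(x-y)\le\Gamma(x,y)\le\gamma I(x-y),
\end{equation}
where $\gamma=1$ if $a\in\Omega$ and $\gamma=\gamma(\Omega)$ otherwise. In the second case \eqref{green} follows by integrating the Neumann heat kernel $k_b$ of $\Delta-b$ in time. Indeed $e^{-t\max b}k_0\le k_b\le k_0$, the kernel $k_0$ has two-sided Gaussian bounds for $t\le1$ \cite{GS}, and $k_b$ decays exponentially as $t\to\infty$.

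We write $\Gamma g(x)=\int_\Omega\Gamma(x,y)g(y)\,dy$. If $g$ is smooth with compact support in $\Ob$, then $\Gamma g\in C^\infty(\Ob)$, $-\Delta\Gamma g=g$ in $D_{4r_a}$, and $\partial\Gamma g/\partial\nu=0$ on $\partial\Omega\cap B_{4r_a}(a)$.

\begin{lemma}\label{rep-lem}
Let $a\in\Ob$, $0<r\le r_a$, and let $\zeta$ be a cut-off function supported in $B_r(a)$ with $\zeta=1$ on $D_{2\rho}$. Let $u$ be a solution of \eqref{P} with $E=\emptyset$ that is bounded on $\Omega\times[0,t]$, and let $w(t)=\int_0^tu^m\,d\tau$. Then
\[
\big|w(t)+\Gamma(\zeta u(t))-\Gamma(\zeta u_0)\big|\le C\Big(\int_{D_r}w(t)\,dx+t\|f\|_{L^\infty(\partial\Omega\times(0,t))}\Big)\quad\mbox{a.e. in }D_\rho,
\]
where $C$ depends only on $\Omega,a,\zeta$ and $\rho$.
\end{lemma}

\begin{proof}
Let $0\le g\in C_0^\infty(D_\rho)$ and take $\eta=\zeta\,\Gamma g$ in \eqref{weak}. By the symmetry of $\Gamma$,
\[
\int_\Omega g\big(w(t)+\Gamma(\zeta u(t))-\Gamma(\zeta u_0)\big)
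=\int_\Omega w(t)\big(2\nabla\zeta\cdot\nabla\Gamma g+\Gamma g\,\Delta\zeta\big)+\int_0^t\!\!\int_{\partial\Omega}f\eta.
\]
The factor multiplying $w(t)$ on the right vanishes outside $D_r\setminus D_{2\rho}$, so it is bounded by $C\|g\|_{L^1}$. Also $\int_{\partial\Omega}\eta\,d\sigma\le C\|g\|_{L^1}$, because $\int_{\partial\Omega}|x-y|^{2-n}d\sigma(x)$ is bounded in $y$. Since $g$ is arbitrary, the estimate follows.
\end{proof}

The following lemma is the key estimate.

\begin{lemma}\label{key-lem}
Let $A>0$, $\ve>0$ and $0\le\mu\in C_0^\infty(\Omega)$. Let $v$ be a regular solution with initial value $\mu+\ve$ and zero flux, and let $w(t)=\int_0^tv^m\,d\tau$. There is $C_1=C_1(n,m,\gamma)$ such that the following holds with $T=C_1A^{1-m}$.
\begin{enumerate}
\item[(a)] If $a\in\Ob$, $r\le r_a$, $\operatorname{supp}\mu\subset D_{2r}$ and $[\mu]\le A$, then
\[
w(T)\ge\Gamma\mu-\gamma c_nr^{2-n}\|\mu\|_{L^1}\quad\mbox{in }D_{3r}.
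\]
\item[(b)] If $\Omega=\R^n$, $m<\frac{n-2}{n}$ and $[\mu]_*\le A$, then $w(T)\ge I*\mu$ in $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mu\not\equiv0$. Integrating \eqref{fde} in time gives
\begin{equation}\label{w-eqn}
w_t=(\Delta w+\mu+\ve)^m,\qquad w(0)=0,\qquad\partial w/\partial\nu=0.
\end{equation}
To prove (a), choose $\xi\in C_0^\infty(B_{4r}(a))$ with $0\le\xi\le1$ and $\xi=1$ on $B_{3r}(a)$. Put
\[
P=\Gamma\mu>0,\qquad Q=\Gamma(\xi P^{1/m}),\qquad K_0=\gamma c_nr^{2-n}\|\mu\|_{L^1}.
\]
By \eqref{green} and Lemma \ref{MV-lem}, $Q\le\beta P$ with $\beta=C(n,m,\gamma)A^{(1-m)/m}$. Let
\[
T=2s\beta^m,\qquad\theta(t)=(1-t/T)^s,\qquad\underline w=P-\theta(t)(P+Q/\beta)-K_0.
\]
This choice of $T$ defines $C_1$. We have $\theta'=-(s/T)\theta^m$, and $\Delta\underline w+\mu=\theta(\mu+P^{1/m}/\beta)$ in $\overline{D_{3r}}$. Therefore
\begin{equation}\label{w-sub}
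\underline w_t\le\frac{2s}{T}\theta^mP=\Big(\frac{\theta P^{1/m}}{\beta}\Big)^m\le(\Delta\underline w+\mu)^m\quad\mbox{in }\overline{D_{3r}}\times[0,T].
\end{equation}
Moreover $\underline w\le0$ when $t=0$, and $\underline w\le P-K_0\le0$ when $|x-a|=3r$.

Suppose that for some $\delta>0$ the function $\underline w-w-\delta t$ has a positive maximum over $\overline{D_{3r}}\times[0,T]$, attained at $(x_0,t_0)$. Then $t_0>0$ and $|x_0-a|<3r$. The spatial gradient vanishes at this point; if $x_0\in\partial\Omega$ this follows from the Neumann condition. So the Hessian is nonpositive on an open half space of directions, and hence in all directions. Thus $\Delta\underline w\le\Delta w$ and $\underline w_t\ge w_t+\delta$ at $(x_0,t_0)$, which contradicts \eqref{w-eqn} and \eqref{w-sub}. Hence $\underline w\le w$, and (a) follows by taking $t=T$.

For (b) we repeat the argument in $\R^n$ with $\xi=1$ and $K_0=0$, using case (b) of Lemma \ref{MV-lem}. A positive supremum is again attained, because $\underline w\le P\to0$ as $|x|\to\infty$.
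\end{proof}

We next show that a bound on the potential can take the place of the usual $L^p$ hypothesis.

\begin{prop}\label{moser-prop}
Let $a\in\Ob$, $\rho>0$, $M>0$ and $0\le t_0<t_1<t_2$. Let $v$ be a regular solution such that
\[
I*(v(t)\chi_{D_\rho})\le M\ \mbox{ in }\R^n,\qquad\partial v^m/\partial\nu\le M\ \mbox{ on }\partial\Omega,\qquad\forall\,t_0\le t\le t_2.
\]
Then $v\le C$ in $D_{\rho/4}\times(t_1,t_2)$, where $C$ depends only on $n,m,\Omega,\rho,M,t_0,t_1,t_2$.
\end{prop}

\begin{proof}
The function $Y=M+I*(v(t)\chi_{D_\rho})$ satisfies $M\le Y\le2M$ and $-\Delta Y=v\chi_{D_\rho}$. For $\phi\in C_0^\infty(\R^n)$,
\[
\int_{D_\rho}\frac{v\phi^2}{Y}=\int_{\R^n}\nabla Y\cdot\nabla\frac{\phi^2}{Y}\le\int_{\R^n}|\nabla\phi|^2.
\]
By density and the extension theorem,
\begin{equation}\label{hardy}
\int_{D_\rho}v(t)\phi^2\,dx\le C\|\phi\|_{H^1(\Omega)}^2\qquad\forall\phi\in H^1(\Omega),\ t_0\le t\le t_2.
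\end{equation}

Let $k\ge2$ and $\ell=\frac{k+m-1}{2}$. Let $\eta(x,t)\ge0$ be smooth with compact support in $B_\rho(a)$ for each $t$, and put $\phi=v^\ell\eta$. We multiply \eqref{fde} by $kv^{k-1}\eta^2$ and integrate. Since $k(k-1)\ge2\ell^2$, $k\le4\ell$ and $v^{k-1}\le v^{2\ell}+1$,
\[
\frac{d}{dt}\int_\Omega v^k\eta^2+m\int_\Omega\eta^2|\nabla v^\ell|^2\le16m\int_\Omega v^{2\ell}|\nabla\eta|^2+2\int_\Omega v^k\eta|\eta_t|+kM\int_{\partial\Omega}(\phi^2+\eta^2).
\]
We estimate the last term by the trace inequality $\int_{\partial\Omega}\phi^2\le\delta\int_\Omega|\nabla\phi|^2+C\delta^{-1}\int_\Omega\phi^2$, with $\delta$ a small multiple of $1/k$. This gives
\begin{equation}\label{energy}
\frac{d}{dt}\int_\Omega v^k\eta^2+c\|\phi\|_{H^1(\Omega)}^2\le Ck^2\int_\Omega(v^{k+m-1}+1)(\eta^2+|\nabla\eta|^2)+2\int_\Omega v^k\eta|\eta_t|,
\end{equation}
where $c,C>0$ do not depend on $k$.

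\noindent\textbf{Step 1}: an $L^n$ bound. Take $k=n$ and $\eta=\xi^N$, where $\xi\in C_0^\infty(B_\rho(a))$, $0\le\xi\le1$ and $\xi=1$ on $B_{\rho/2}(a)$. By \eqref{hardy} and \eqref{energy}, $y(t)=\int_\Omega v^n\xi^{2N}$ satisfies
\[
y'+c\int_\Omega v^{n+m}\xi^{2N}\le C+C\int_\Omega v^{n+m-1}\xi^{2N-2}.
\]
Since $N\ge n+m$, the last integrand is at most $(v^{n+m}\xi^{2N})^{\frac{n+m-1}{n+m}}$. By the inequalities of Young and H\"older, $y'+cy^{1+m/n}\le C$. Hence, whatever the value of $y(t_0)$,
\begin{equation}\label{Ln}
\int_{D_{\rho/2}}v(t)^n\,dx\le C\big(1+(t-t_0)^{-n/m}\big)\qquad\forall\,t_0<t\le t_2.
\end{equation}

\noindent\textbf{Step 2}: Moser iteration (cf. \cite[Section 2]{HK1}). Let $\lambda=1+\frac2n$, $k_*=\frac{n(1-m)}{2}$ and $k_j=k_*+\lambda^j(n-k_*)$, so that $k_0=n$ and $k_{j+1}=\lambda k_j+m-1$. Let
\[
Q_j=D_{(1+2^{-j})\rho/4}\times\big(t_1-2^{-j-1}(t_1-t_0),\,t_2\big),\qquad J_j=1+\iint_{Q_j}v^{k_j}.
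\]
We use \eqref{energy} with $k=k_j$ and a standard cut-off $\eta$ between $Q_{j+1}$ and $Q_j$ that vanishes at the initial time of $Q_j$. We get
\[
\sup_t\int_\Omega v^{k_j}\eta^2+\int\|\phi\|_{H^1(\Omega)}^2\,dt\le Ck_j^24^jJ_j.
\]
By the inequalities of H\"older and Sobolev,
\[
\iint_{Q_{j+1}}v^{k_{j+1}}\le\int\|\phi\|^2_{L^{2n/(n-2)}(\Omega)}\Big(\int_\Omega v^{k_j}\eta^2\Big)^{2/n}dt\le(Ck_j^24^jJ_j)^\lambda.
\]
Thus $J_{j+1}\le(C^{j+1}J_j)^\lambda$, and so $J_j^{\lambda^{-j}}\le CJ_0$ for all $j$. Letting $j\to\infty$ we obtain $v^{n-k_*}\le CJ_0$ in $D_{\rho/4}\times(t_1,t_2)$. By \eqref{Ln}, $J_0\le C$.
\end{proof}

\section{Existence and uniqueness for the Neumann and Cauchy problems}

In this section we prove Theorem \ref{thm1}. We begin by recalling the standard construction for bounded initial values.

\begin{lemma}\label{bdd-lem}
Let $0\le g\in L^1(\Omega)\cap L^\infty(\Omega)$. Let $0\le g_k\in C_0^\infty(\Omega)$ be uniformly bounded and converge to $g$ in $L^1$. Let $f_k\ge0$ be smooth, vanish near $t=0$, be uniformly bounded on bounded time intervals and converge to $f$ in $L^1_{loc}(\partial\Omega\times[0,\infty))$. For $0<\ve<1$ there is a regular solution $v_{k,\ve}$ with initial value $g_k+\ve$ and flux $f_k$. These solutions are uniformly bounded on each $\Ob\times[0,T]$, and
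\[
S(g,f)=\lim_{k\to\infty}\lim_{\ve\to0}v_{k,\ve}
\]
exists in $C([0,T];L^1_{loc}(\Ob))$. It is a limit solution with initial value $g$, flux $f$ and $E=\emptyset$. It satisfies \eqref{mass} with $u_0=g$ if $\Omega$ is bounded, and $\|S(g,f)(t)\|_{L^1}\le\|g\|_{L^1}$ if $\Omega=\R^n$.
\end{lemma}

\begin{proof}
The constant $\ve$ is a subsolution. Choose $0\le\psi\in C^\infty(\Ob)$ with $\partial\psi/\partial\nu\ge f_k$ for all $k$ and $t\le T$, and let $\psi=0$ if $\Omega=\R^n$. Then
\[
\big(\psi+(1+\sup_k\|g_k\|_{L^\infty})^m+t\|\Delta\psi\|_{L^\infty}\big)^{1/m}
\]
is a supersolution for $t\le T$. Between these barriers the equation is uniformly parabolic, and the data are compatible to all orders. So $v_{k,\ve}$ exists by \cite[Chapter V]{LSU}, and it is increasing in $\ve$. If $\Omega=\R^n$, then $v_{k,\ve}-\ve$ decays rapidly at infinity. Integration of the equation and Kato's inequality give
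\begin{align*}
\int_\Omega(v_{k,\ve}(t)-\ve)&=\int_\Omega g_k+\int_0^t\!\!\int_{\partial\Omega}f_k,\\
\|v_{k,\ve}(t)-v_{l,\ve}(t)\|_{L^1}&\le\|g_k-g_l\|_{L^1}+\int_0^t\!\!\int_{\partial\Omega}|f_k-f_l|.
\end{align*}
The limit in $\ve$ exists by Lemma \ref{HP-lem}(iii), and the limit in $k$ exists by the second relation. The first relation gives the statements on the mass.
\end{proof}

Since $f$ is only bounded, solutions need not be smooth up to $\partial\Omega$. We therefore derive Kato's inequality by a weighted form of the classical duality method (cf. \cite{DaK}).

\begin{lemma}\label{kato-lem}
Let $u_1$ be a subsolution and $u_2$ a supersolution of \eqref{P}, with fluxes $f_1$, $f_2$ and arbitrary initial values. Suppose that one of them is a limit solution, and that the other is a limit solution or is locally bounded. Put $z=u_1-u_2$ and $\Phi=u_1^m-u_2^m$. If $\eta\ge0$ is smooth, has compact support in $\Ob\setminus E$ and is constant near $\partial\Omega$, then for all $t>0$
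\begin{equation}\label{kato}
\int_\Omega z_+(t)\eta\le\int_\Omega z_+(0)\eta+\int_0^t\!\!\int_\Omega\Phi_+\Delta\eta+\int_0^t\!\!\int_{\partial\Omega}(f_1-f_2)_+\eta.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{kato} is preserved under the convergence in the definition of limit solutions. So we may assume that one of $u_1$, $u_2$ is regular and the other is locally bounded. Let $\Omega'=\Omega$ if $\Omega$ is bounded, and let $\Omega'$ be an open ball containing $\operatorname{supp}\eta$ otherwise.

Fix $0<t_1<t$. On $\operatorname{supp}\eta\times[t_1,t]$ the function $\max(u_1,u_2)$ lies between two positive constants. Hence $\Phi=\alpha z$ there, with $\alpha$ measurable and between two positive constants. Extend $\alpha$ by $1$ to $Q=\Omega'\times(t_1,t)$. Choose $\alpha_\ve\in C^\infty(\overline Q)$, $0<\ve<1$, lying between fixed positive constants, with $\alpha_\ve\to\alpha$ in $L^2(Q)$ as $\ve\to0$. Put
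\[
\omega=\eta+\ve,\qquad\lambda=\|\Delta\eta\|_{L^\infty},\qquad\mathcal L\psi=\omega^{-2}\operatorname{div}(\omega^2\nabla\psi).
\]
Let $\vartheta_1\in C_0^\infty(\Omega')$ and $\vartheta_2\in C_0^\infty(Q)$ take values in $[0,1]$. Let $\psi$ be the smooth solution of the backward linear problem
\[
\psi_\tau+\alpha_\ve R=0\ \mbox{ in }Q,\qquad R:=\mathcal L\psi+\frac{\lambda}{\omega}(\vartheta_2-\psi),\qquad\frac{\partial\psi}{\partial\nu}=0\ \mbox{ on }\partial\Omega',\qquad\psi(t)=\vartheta_1.
\]
By the maximum principle $0\le\psi\le1$. Multiplying the equation by $\omega^2\mathcal L\psi$ we get
\[
\iint_Q\alpha_\ve(\omega\mathcal L\psi)^2\le\frac12\int_{\Omega'}\omega^2|\nabla\vartheta_1|^2+\lambda\iint_Q\alpha_\ve|\omega\mathcal L\psi|.
\]
Integration by parts also gives
\[
\int_{\Omega'}\omega|\nabla\psi|^2=-\int_{\Omega'}\psi\,\omega\mathcal L\psi-\frac12\int_{\Omega'}\psi^2\Delta\eta.
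\]
Hence $\omega R$ and $\sqrt\omega\,\nabla\psi$ are bounded in $L^2(Q)$ independently of $\ve$.

We now use the test function $\eta\psi$ in \eqref{weak} for $u_1$ and $u_2$. Since $\Delta(\eta\psi)=\eta\mathcal L\psi+\frac{2\ve}{\omega}\nabla\eta\cdot\nabla\psi+\psi\Delta\eta$, we obtain
\[
\int_\Omega z(t)\eta\vartheta_1\le\int_\Omega z_+(t_1)\eta+\int_{t_1}^t\!\!\int_{\partial\Omega}(f_1-f_2)_+\eta+\iint_{Q\cap\{\eta>0\}}(F_1+F_2),
\]
where
\begin{align*}
F_1&=\Phi\big((\Delta\eta+\lambda)\psi-\lambda\vartheta_2\big)\le\Phi_+(\Delta\eta+\lambda)-\lambda\vartheta_2\Phi,\\
F_2&=z(\alpha-\alpha_\ve)\eta R+\frac{2\ve}{\omega}\Phi\,\nabla\eta\cdot\nabla\psi-\frac{\lambda\ve}{\omega}\Phi(\psi-\vartheta_2).
\end{align*}
The function $\eta$ extends to a nonnegative function on $\R^n$ with bounded second derivatives, so $|\nabla\eta|\le C\sqrt\eta\le C\sqrt\omega$. Also $\ve/\omega\to0$ boundedly on $\{\eta>0\}$. By the $L^2$ bounds above, the integral of $F_2$ tends to $0$ as $\ve\to0$. We then let $\vartheta_1\to\chi_{\{z(t)>0\}}$ and $\vartheta_2\to\chi_{\{z>0\}}$ a.e., and finally $t_1\to0$. This gives \eqref{kato}.
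\end{proof}

\begin{prop}\label{comp-prop}
In the situation of Lemma \ref{kato-lem}, suppose that $u_1(0)\le u_2(0)$ and $f_1\le f_2$. Then $u_1\le u_2$.
\end{prop}

\begin{proof}
Let $\xi$ be a cut-off function that vanishes near $E$ and equals $1$ near $\partial\Omega$. Since $\Phi_+\le z_+^m$, \eqref{kato} and Lemma \ref{HP-lem}(i) show that $X=\sup_{\tau\le t}\int z_+(\tau)\xi^N$ satisfies $X\le tH(\xi)X^m$. Hence
\begin{equation}\label{diff-bd}
\int_\Omega z_+(t)\xi^N\,dx\le(tH(\xi))^s.
\end{equation}
If $\xi$ does not vanish near $E$, we apply \eqref{diff-bd} to $\xi(1-\phi_j)$, with $\phi_j$ as in Lemma \ref{cap-lem}(iv). Since $H(\xi(1-\phi_j))\to H(\xi)$, Fatou's lemma shows that \eqref{diff-bd} holds for $\xi$ as well. If $\Omega$ is bounded we take $\xi=1$ and get $z_+=0$.

Let $\Omega=\R^n$. By scaling $\xi$ in \eqref{diff-bd}, $\int_{B_R(x)}z_+(t)\le Ct^sR^{n-2s}$ for all $x$ and $R$. So $W=\int_0^t\Phi_+\,d\tau$ belongs to $L^{1/m}_{loc}(\R^n)$, and its mean value over $B_R(x)$ is at most $Ct^sR^{-2sm}$. For $0\le\eta\in C_0^\infty(\R^n)$, \eqref{kato} gives $\int W\Delta(\eta(1-\phi_j))\ge0$. Since $\Delta(\eta\phi_j)\to0$ in $L^s$, we get $\int W\Delta\eta\ge0$. Thus $W$ is subharmonic in $\R^n$. Letting $R\to\infty$ in the mean value inequality gives $W=0$, and so $z_+=0$.
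\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness and the comparison statement follow from Proposition \ref{comp-prop}. In particular $S(g,f)$ does not depend on the choices made in Lemma \ref{bdd-lem}. Let
\begin{equation}\label{uj}
u_{0,j}=\min(u_0,j)\chi_{B_j(0)},\qquad u_j=S(u_{0,j},f).
\end{equation}
The sequence $u_j$ is increasing by Proposition \ref{comp-prop}. By Lemma \ref{HP-lem}(iii) it converges to a solution $u$ of \eqref{P}, and a diagonal argument shows that $u$ is a limit solution. Finally \eqref{mass} follows from Lemma \ref{bdd-lem} by monotone convergence.
\end{proof}

\section{Existence and life span of singular solutions}

In this section we prove Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}. We keep the notation \eqref{uj}. We first combine the estimates of section two.

\begin{prop}\label{main-prop}
Let $a\in\Ob$, $r_0>0$, $A>0$ and $C_1A^{1-m}<t_1<t_2$, where $C_1$ is the constant of Lemma \ref{key-lem}. There are $\rho>0$ and $C>0$ such that
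\[
S(g,f)\le C\quad\mbox{in }D_{\rho/4}\times(t_1,t_2)
\]
for every $0\le g\in L^1(\Omega)\cap L^\infty(\Omega)$ with $[g\chi_{D_{r_0}}]\le A$.
\end{prop}

\begin{proof}
All constants below are independent of $g$. Let $v=S(g,f)$, $w(t)=\int_0^tv^m\,d\tau$ and $t_0=C_1A^{1-m}$. We have $\int_{D_{r_0}}g\le A\CB(B_{r_0})$. So by Lemma \ref{HP-lem}(ii) there is $0<r\le\min(r_0,r_a)$ such that
\begin{equation}\label{loc-mass}
\int_{D_r}\big(v(t)+w(t)\big)\,dx\le C\qquad\forall\,0\le t\le t_2.
\end{equation}

Let $\mu=g\chi_{D_r}$. Let $\mu_k$ be obtained by removing from $\mu$ the part within distance $2/k$ of $\partial\Omega$ and mollifying at scale $1/k$. For large $k$ we have $\mu_k\in C_0^\infty(D_{2r})$, and $\mu_k\to\mu$ boundedly in $L^1$. Since $\CB$ is translation invariant, $[\mu_k]\le A$. We apply Lemma \ref{key-lem}(a) to $\mu_k$ and let $\ve\to0$ and $k\to\infty$. As $S(\mu,0)\le v$, we get
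\begin{equation}\label{w-lower}
w(t)\ge w(t_0)\ge\Gamma\mu-C\quad\mbox{a.e. in }D_r,\qquad\forall\,t\ge t_0.
\end{equation}

Take $\zeta$ and $\rho$ as in Lemma \ref{rep-lem}. Since $\zeta g\le\mu$, that lemma together with \eqref{loc-mass} and \eqref{w-lower} gives
\[
\Gamma(\zeta v(t))\le\Gamma\mu-w(t)+C\le C\quad\mbox{a.e. in }D_\rho,\qquad\forall\,t_0\le t\le t_2.
\]
By \eqref{green}, $I*(v(t)\chi_{D_\rho})\le C$ a.e. in $D_\rho$. This potential is continuous, is harmonic outside $\overline{D_\rho}$ and tends to $0$ at infinity. Hence the bound holds in all of $\R^n$.

The regular solutions that approximate $v$ in Lemma \ref{bdd-lem} converge boundedly in $C([0,t_2];L^1(D_\rho))$, so their potentials converge uniformly. Thus they eventually satisfy the hypotheses of Proposition \ref{moser-prop} with a constant $M$ independent of $g$. Passing to the limit finishes the proof.
\end{proof}

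\begin{proof}[Proof of Theorem \ref{thm2}]
We divide the proof into three steps.

\noindent\textbf{Step 1}: the upper bound. Let $t>C_1\Lambda(a)^{1-m}$. Choose $A>\Lambda(a)$ with $t>C_1A^{1-m}$, and then $r_0$ with $[u_0\chi_{D_{r_0}}]\le A$. Proposition \ref{main-prop} applies to every $u_{0,j}$. Letting $j\to\infty$ we see that $u$ is bounded in a neighbourhood of $(a,t)$. Hence $T(a)\le C_1\Lambda(a)^{1-m}$. If $a\in\Omega$, then $\gamma=1$ and $C_1$ depends only on $n$ and $m$.

\noindent\textbf{Step 2}: the lower bound. Suppose that $t>0$ and $u(t)\le L$ in $D_{r_0}$. Let $r\le\min(r_0,r_a)$, take $\zeta$ and $\rho$ as in Lemma \ref{rep-lem}, and let $0<\delta\le\rho$ be small. Let $0<\delta'\le\delta/6$ and let $K\subset B_{\delta'}(a)$ be compact. Put
\[
\mu=u_{0,j}\chi_K,\qquad\mathcal M=\|\mu\|_{L^1},\qquad v=S(\mu,0),\qquad w=\int_0^tv^m\,d\tau.
\]
Then $v\le u$ and $\|v(\tau)\|_{L^1}\le\mathcal M$ for all $\tau$. By Minkowski's inequality,
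\begin{equation}\label{w-Lp}
\|w\|_{L^{1/m}(\Omega)}\le t\mathcal M^m.
\end{equation}
Since $\zeta v(t)\le L$, \eqref{green} and Young's inequality give
\[
\|\Gamma(\zeta v(t))\|_{L^{1/m}(D_r)}\le\gamma\|I\|_{L^1(B_{2r})}\|\zeta v(t)\|_{L^{1/m}}\le C(n)\gamma r^2L^{1-m}\mathcal M^m.
\]
We have $\zeta\mu=\mu$, and by \eqref{w-Lp} the right side in Lemma \ref{rep-lem} is at most $C_rt\mathcal M^m$. Hence
\[
\|\Gamma\mu\|_{L^{1/m}(D_\delta)}\le\big(t+C(n)\gamma r^2L^{1-m}+C_rt\delta^{nm}\big)\mathcal M^m.
\]
Given $t'>t$, we fix first $r$ and then $\delta$ so small that the bracket is at most $t'$. These choices do not depend on $\delta'$, $K$ or $j$. We claim that
\begin{equation}\label{G-bd}
\|G*\mu\|_{L^{1/m}(\R^n)}\le\gamma_1t'\mathcal M^m+C_\delta\mathcal M,
\end{equation}
where $\gamma_1=1$ if $a\in\Omega$ and $\gamma_1=\gamma_1(n,m,\Omega)$ if $a\in\partial\Omega$.

Since $G$ decays exponentially and $K\subset B_{\delta/6}(a)$, the norm over $\R^n\setminus B_{\delta/3}(a)$ is at most $C_\delta\mathcal M$. In $D_\delta$ we have $G*\mu\le I*\mu\le\gamma\Gamma\mu$. This proves \eqref{G-bd} for $a\in\Omega$. If $a\in\partial\Omega$ and $\delta$ is small, the reflection $x\mapsto x^*$ along the normals of $\partial\Omega$ maps $B_{\delta/3}(a)\setminus\Ob$ injectively into $D_\delta$, with Jacobian at least $\frac12$ in absolute value. For $y\in\Omega$,
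\[
|x^*-y|\le|x-y|+2\operatorname{dist}(x,\partial\Omega)\le3|x-y|.
\]
Thus $G*\mu(x)\le3^{n-2}\gamma\,\Gamma\mu(x^*)$, and \eqref{G-bd} follows in this case too.

By \eqref{G-bd} and Lemma \ref{cap-lem}(i),
\[
\big(1-C_\delta\CB(B_{\delta'})^{1-m}\big)\mathcal M^{1-m}\le\gamma_1t'\CB(K)^{1-m}.
\]
By Lemma \ref{cap-lem}(ii) the bracket tends to $1$ as $\delta'\to0$. For small $\delta'$ we let $j\to\infty$ and take the supremum over $K$. We then let $\delta'\to0$ and $t'\to t$, and obtain $\Lambda(a)^{1-m}\le\gamma_1t$. With Step 1 this proves \eqref{life} and \eqref{life2}.

\noindent\textbf{Step 3}: regularity after the time $T(a)$. Let $t>T(a)$. There is $t_0\in(0,t)$ such that $u(t_0)$ is bounded near $a$. By Lemma \ref{cap-lem}(ii) the capacitary density of $u(t_0)$ at $a$ is zero. Step 1, applied to the limit solution $u(\cdot,t_0+\cdot)$, shows that $u$ is bounded near $(a,t)$.

Suppose also that $a\in\Omega$ and $u(t)\not\equiv0$. Uniformly bounded smooth solutions of \eqref{fde} are locally equicontinuous \cite{S}. So each $u_j$ is continuous in $\Omega\times(0,\infty)$ and is there a locally uniform limit of regular solutions. Choose $j_0$ with $u_{j_0}(t)\not\equiv0$. By \cite[Lemma 3.3]{HK1}, a nonnegative continuous distributional solution in a domain that is not identically zero at time $t$ is positive everywhere at time $t$. Hence $u_{j_0}(a,t)>0$, and $0<c\le u_j\le C$ in a fixed neighbourhood of $(a,t)$ for all $j\ge j_0$. The equation is therefore uniformly parabolic there for the approximating regular solutions. The interior estimates of \cite{LSU} bound all their derivatives, so $u$ is positive and smooth near $(a,t)$.
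\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm1} a locally bounded solution must be the limit solution $u$. By Theorem \ref{thm2}, $u$ is locally bounded if and only if $T=0$ on $\Ob\setminus E$, that is, if and only if $\Lambda=0$ there. Likewise $T(a)=\infty$ if and only if $\Lambda(a)=\infty$. In that case $u(t)\not\equiv0$ for all $t$, and the rest of (i) follows from the last statement of Theorem \ref{thm2}.

In (ii) we have $\kappa(r)^{-1}\int_{B_r(a)}u_0\to\infty$ as $r\to0$, so $\Lambda(a)=\infty$ by Lemma \ref{cap-lem}(ii). Suppose that $l\le u_0\le L$ in a ball $B_\rho(x_0)$ whose closure lies in $\Omega$. Put $y=(x-x_0)/\rho$ and
\[
\underline v=\big(l^{1-m}-C_2t\rho^{-2}\big)_+^s(1-|y|^2)_+^{3/m},\qquad
\overline v=\big((L+\ve)^{1-m}+C_2t\rho^{-2}\big)^s(1-|y|^2)^{-2s}.
\]
For $|y|<1$ we have
\[
\Delta_y(1-|y|^2)^3\ge-C(1-|y|^2)^{3/m},\qquad\Delta_y(1-|y|^2)^{2-2s}\le C(1-|y|^2)^{-2s}.
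\]
The first inequality holds because its left side is nonnegative near $|y|=1$. Since $sm=s-1$, for a large $C_2=C_2(n,m)$ the function $\underline v$ is a bounded subsolution of \eqref{P}, and $\overline v$ is a classical supersolution of \eqref{fde} in $B_\rho(x_0)$ that is infinite on $\partial B_\rho(x_0)$.

By Theorem \ref{thm1}, $\underline v\le u$. In the construction of $u_j$ in Lemma \ref{bdd-lem} we may take $g_k\le L$ in $B_\rho(x_0)$, and then $v_{k,\ve}\le\overline v$ by the maximum principle. By Theorem \ref{thm2}, $u$ is continuous near $(x_0,t)$ for $t>0$. Passing to the limit we get
\[
l^{1-m}-C_2t\rho^{-2}\le u(x_0,t)^{1-m}\le L^{1-m}+C_2t\rho^{-2}.
\]
For $0<\delta<1$ and small $d=|x_0-a|$ we take $\rho=\delta d$, $l=\lambda_1((1+\delta)d)^{-q}$ and $L=\lambda_2((1-\delta)d)^{-q}$. We multiply by $d^{q(1-m)}$ and let $d\to0$ and then $\delta\to0$. Since $q(1-m)>2$, this gives (ii).
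\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\mu\ge0$ be bounded with compact support, $v=S(\mu,0)$ and $w(t)=\int_0^tv^m\,d\tau$. The function $w(t)+I*v(t)-I*\mu$ is harmonic in $\R^n$. As in \eqref{w-Lp} we have $w(t)\in L^{1/m}$, and the two potentials tend to $0$ at infinity because $v(t),\mu\in L^1\cap L^\infty$. By the mean value property,
\begin{equation}\label{global-id}
w(t)+I*v(t)=I*\mu.
\end{equation}

Suppose that $[u_0]_*<A<\infty$, and take $\mu=u_{0,j}$. Mollification does not increase $[\mu]_*$. So Lemma \ref{key-lem}(b) and Lemma \ref{bdd-lem} give $w(t)\ge I*\mu$ for $t\ge C_1A^{1-m}$. By \eqref{global-id}, $u_j(t)=0$ for these $t$ and all $j$. Hence $T_*\le C_1[u_0]_*^{1-m}$.

Conversely suppose that $u(t)=0$, and take $\mu=u_{0,j}\chi_K$ with $K$ compact. Then $v(t)=0$ by comparison, so $I*\mu=w(t)$. By Lemma \ref{cap-lem}(i) and \eqref{w-Lp},
\[
\|\mu\|_{L^1}\le\CR(K)^{1-m}\,t\,\|\mu\|_{L^1}^m.
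\]
Letting $j\to\infty$ and taking the supremum over $K$ we get $[u_0]_*^{1-m}\le t$. This proves the equivalence, and \eqref{ext} at $t=0$. The general case follows by applying this to the time translates of $u$.
\end{proof}

\section{Examples}

In this section we compare the density $\Lambda$ with the conditions used in earlier work.

\begin{prop}\label{ex-prop}
Let $a\in\Ob$ and $\Theta(a)=\limsup_{r\to0}\kappa(r)^{-1}\int_{B_r(a)}u_0\,dx$.
\begin{enumerate}
\item[(i)] $\Theta(a)\le C\Lambda(a)$. If $u_0$ is a nonincreasing function of $|x-a|$ near $a$, then also $\Lambda(a)\le C\Theta(a)$.
\item[(ii)] If $u_0\in L^p$ near $a$, with $p>1$ and $p\ge\frac{n(1-m)}{2}$, then $\Lambda(a)=0$.
\item[(iii)] If $u_0(x)\le g(x_1)$ near $a$ for some $g\in L^1(\R)$, then $\Lambda(a)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The first inequality in (i) follows from $\CB(B_r)\le C\kappa(r)$. Let $K\subset B_r(a)$ be compact, with $r$ small and $|K|=|B_\rho|$. Then $\CB(K)\ge\kappa(\rho)/C$. In the monotone case $\int_Ku_0\le\int_{B_\rho(a)}u_0$, which completes (i). In (ii),
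\[
\int_Ku_0\le C\rho^{n-n/p}\|u_0\|_{L^p(B_r(a))}\le C\kappa(\rho)\|u_0\|_{L^p(B_r(a))},
\]
and the last norm tends to $0$ with $r$. In (iii), integrating first in $x_2,\dots,x_n$ gives $G*(u_0\chi_K)\le I*(u_0\chi_{B_r(a)})\le Cr\|g\|_{L^1}$. Since $\|G\|_{L^1}=1$,
\[
\|G*(u_0\chi_K)\|_{L^{1/m}}\le(Cr\|g\|_{L^1})^{1-m}\Big(\int_Ku_0\Big)^m.
\]
By Lemma \ref{cap-lem}(i), $[u_0\chi_{B_r(a)}]\le Cr\|g\|_{L^1}$.
\end{proof}

By (i) and (ii), the singular initial values of \cite{HK1} and \cite{HK2} have $\Lambda=\infty$ at the points $a_i$ and $\Lambda=0$ elsewhere. Part (iii) gives initial values that lie in no $L^p_{loc}$ with $p>1$ and whose solutions are locally bounded at once. Part (i) also locates the threshold when $m=\frac{n-2}{n}$. If
\[
u_0(x)=|x-a|^{-n}\Big(\log\frac1{|x-a|}\Big)^{-\beta}\quad\mbox{near }a\in E,
\]
then $T(a)=\infty$ for $\beta<\frac n2$, $0<T(a)<\infty$ for $\beta=\frac n2$, and $T(a)=0$ for $\beta>\frac n2$. Our last result shows that without monotonicity $\Theta$ does not control $\Lambda$.

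\begin{prop}
Let $\Omega=\R^n$ and $m<\frac{n-2}{n}$. There is a compactly supported $0\le u_0\in L^1(\R^n)$ that satisfies \eqref{morrey} and $\Theta\equiv0$, such that the limit solution $u(\cdot,t)$ is unbounded for every $t>0$. In particular it never vanishes.
\end{prop}

\begin{proof}
Let $d=n-2s\in(0,n)$. Let $F$ be the product of $n$ copies of the two-interval Cantor set with ratio $2^{-n/d}$. Then $\mathcal H^d(F)<\infty$, and the natural probability measure $\mu$ on $F$ satisfies $\mu(B_r(x))\le Cr^d$ for all $x$ and $r$. By Lemma \ref{cap-lem}(iii), $\CB(F)=0$. Since potentials are lower semicontinuous, there are $\ve_j\downarrow0$ such that the closed $\ve_j$-neighbourhood $F_j$ of $F$ has $\CB(F_j)\le4^{-j}$. Let $\mu_j$ be the mollification of $\mu$ at scale $\ve_j$, and let
\[
u_0=\sum_{j=1}^\infty2^{-j}\mu_j.
\]
We have $\int_{B_r(x)}\mu_j\le C\min(r^d,\ve_j^{-n}r^n)$. So \eqref{morrey} holds and $\Theta\equiv0$.

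On the other hand $\int_{F_j}u_0\ge2^{-j}\ge2^j\CB(F_j)$, so $[u_0]=\infty$. The functional $[\,\cdot\,]$ is monotone and subadditive, and $u_0$ has compact support. If $\Lambda$ were finite everywhere, a finite covering of the support would give $[u_0]<\infty$. Hence $\Lambda(a)=\infty$ for some $a$, and $T(a)=\infty$ by Theorem \ref{thm2}.
\end{proof}

\end{document}
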